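\documentclass[10pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}
\hypersetup{citecolor=blue}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\halt}{\mathsf{stop}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{A short proof of the complete-class theorem\\ for conditionally constrained hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the null hypothesis that the conditional mean of a finite-dimensional statistic stays in a given convex set. \citet{clerico2026sequential} proved that each of its e-processes lies below a product of affine e-variables whose coefficients are Borel functions of the past. We give a short proof of this theorem in its full generality. We evaluate the e-process only on finite labelled trees, where its payoff is an explicit Borel function, and we build each bet one coordinate at a time by the Hahn--Banach extension step. No continuation envelope or measurable selection theorem is needed. The only non-elementary ingredient is Lusin's separation theorem, which is itself a consequence of the statement being proved.
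\end{abstract}

\section{Introduction}
In anytime-valid inference, evidence against a null hypothesis is measured by an \emph{e-process}, a non-negative process whose expectation under the null is at most one at every bounded stopping time \citep{ramdas2023game}. The usual way to build one is to bet: in each round, choose a one-step e-variable in the light of the past, and multiply the outcomes. This always gives a supermartingale. For some nulls, such as exchangeability, there are e-processes that no supermartingale can match \citep{ramdas2022exchangeability}.

\citet[Theorem~1]{clerico2026sequential} showed that betting loses nothing when the null confines the conditional mean of a statistic $\Phi:\X\to\R^m$ to a convex set $S$. Every e-process is then bounded, on every path, by a predictable product of e-variables that are affine in $\Phi$. The difficulty is to make the bets Borel functions of the past. The original proof first reduces the problem, through the faces of $\conv\Phi(\X)$, to a relatively open constraint set. It then finds a bet for each fixed history by separating convex sets. Next, it shows that a supremum over all null laws and stopping times is upper semi-analytic, by passing to laws with bounded branching and encoding stopping times as masks. Finally, it replaces the bets with Borel ones, using a selection theorem proved in a separate paper \citep{clerico2026borel}.

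\paragraph{Main contribution.} We prove the same theorem, with no additional assumption, by a much shorter argument. It rests on three observations.

First, the increments $\Phi(x)-z$, for the relevant points $x$ and means $z$, generate a convex cone that is a linear space (Lemma~\ref{lem:domain}). This identity replaces the study of faces and relative interiors, and it also handles sets $S$ that are not Borel.

Second, thanks to this identity, the Hahn--Banach extension step can be run on all histories at once (Proposition~\ref{prop:hb}). Each coordinate of the bet has to be placed between two finite bounds, and Lusin's theorem places it there in a Borel way. One induction thus gives both the existence of the bet and its measurability.

Third, the extension step only involves finite combinations of outcomes. It is therefore enough for the wealth to cover the payoff of every \emph{finite} tree of continuations. These trees form a standard Borel space, and the payoff is a finite sum. The supremum over all laws and stopping times never appears, so there is no need to approximate it or to study its regularity.

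Besides textbook probability and convexity, we use only Lusin's theorem. Everything else is proved here.

\paragraph{Related work.} Single-step affine domination is due to \citet{clerico2024optimal} and \citet{larsson2026testing}, and the sequential result for a bounded scalar mean to \citet{clerico2025optimality}. From \citet{clerico2026sequential} we keep the forward induction on time, in which the wealth covers the possible continuations. We also keep the pasting of laws and stopping times, the use of the increments $\Phi(x)-z$, and the replacement of a null law by a finitely supported one. Finite trees appear there too, as a means of analysing the envelope.

Lemma~\ref{lem:sandwich} is a form of the sandwich lemma of \citet[Lemma~1]{clerico2026borel}, which goes back to \citet{clerico2025optimality}. The idea of combining it with an induction on the dimension is also from \citet{clerico2026borel}. That induction assumes that dominating hyperplanes exist, eliminates variables down to a base case that uses Novikov's separation theorem, and is then transferred from affine to linear bounds. Ours is the classical extension step of \citet{hahn1927} and \citet{banach1929}. It needs the cone identity above, and in return it produces the linear bound directly.

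The theorem is also a superhedging statement. Close relatives in mathematical finance are the quasi-sure duality of \citet{bouchard2015} and the pathwise duality of \citet{burzoni2017}. The latter already relies on finitely supported martingale measures and on the set of points that they charge. Both works have a finite horizon and universally measurable strategies.

\paragraph{Notation.} We write $x^t=(x_1,\dots,x_t)$, with $x^0=\emptyset$, and denote concatenation by juxtaposition. The coordinate maps on $\X^\infty$ are $X_1,X_2,\dots$, and stopping times refer to their natural filtration. For $D\subseteq\R^m$, the convex and affine hulls are $\conv D$ and $\aff D$, and $\cone D$ is the set of finite sums of positive multiples of points of $D$, including the empty sum $0$.

\section{Setting}
Let $\X$ be a standard Borel space, $\Phi:\X\to\R^m$ a Borel map, and $S\subseteq\R^m$ a non-empty convex set. We do not assume that $S$ is closed or Borel.

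\paragraph{Constrained hypotheses.} The single-step null $\Hh$ consists of the laws $P$ on $\X$ under which $\Phi$ is integrable and $\E_P[\Phi]\in S$. The sequential null $\Hh^\infty$ consists of the laws $Q$ on $\X^\infty$ under which, for every $t\geq1$, $\Phi(X_t)$ is integrable and $\E_Q[\Phi(X_t)\mid X^{t-1}]\in S$ almost surely.

Because $S$ is convex, we have $\sum_i a_i\delta_{x_i}\in\Hh$ whenever finitely many $a_i>0$, $x_i\in\X$ and $z_i\in S$ satisfy
\begin{equation}\label{eq:balance}
\sum_i a_i=1\qquad\text{and}\qquad\sum_i a_i\big(\Phi(x_i)-z_i\big)=0\,.
\end{equation}

\paragraph{E-variables and e-processes.} An \emph{e-variable} is a Borel map $\X\to[0,\infty]$ with expectation at most one under each $P\in\Hh$. A \emph{non-negative process} is a sequence $E=(E_t)_{t\geq0}$ of Borel maps $E_t:\X^t\to[0,\infty]$. For a history $h\in\X^t$ we abbreviate $E_t(h)$ to $E(h)$. We call $E$ an \emph{e-process} if $E_0\leq1$ and $\E_Q[E(X^\tau)]\leq1$ for all $Q\in\Hh^\infty$ and all bounded stopping times $\tau$.

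\section{Single-step domination}
Define the \emph{effective domain}
$$\X_0=\{x\in\X\,:\,P(\{x\})>0\text{ for some }P\in\Hh\}\,,$$
and set $A=\aff\Phi(\X_0)$ and $S_0=S\cap A$. When $\Hh\neq\emptyset$, let $L$ be the linear span of the differences $\Phi(x')-\Phi(x)$ with $x,x'\in\X_0$, that is, the linear space parallel to $A$.

\begin{lemma}\label{lem:domain}
Assume $\Hh\neq\emptyset$.
\begin{enumerate}
\item[(i)] The set $\X_0$ is Borel, and every $P\in\Hh$ satisfies $P(\X_0)=1$ and $\E_P[\Phi]\in S_0$.
\item[(ii)] There is a countable dense subset $Z$ of $S_0$ such that
$$\cone\{\Phi(x)-z\,:\,x\in\X_0\,,\;z\in Z\}=L\,.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\in\Hh$, and let $B$ be a Borel set with $P(B)>0$. The mean of a random vector lies in the convex hull of its range (Lemma~\ref{lem:hull} in Appendix~\ref{app:convex}). Apply this to $\Phi$ under $P(\cdot\mid B)$ and, if $P(B)<1$, under $P(\cdot\mid\X\setminus B)$. We obtain a finitely supported law $P'$ with $P'(B)=P(B)$ and $\E_{P'}[\Phi]=\E_P[\Phi]$. Then $P'\in\Hh$, so all its atoms are in $\X_0$. Consequently, $\E_P[\Phi]\in S_0$ and $B\cap\X_0\neq\emptyset$.

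Let $K=\cone\{\Phi(x)-z:x\in\X_0,\,z\in S_0\}$, which is contained in $L$. For $x\in\X_0$, the above with $B=\{x\}$ gives a law $\sum_ip_i\delta_{x_i}$ on $\X_0$, with $x_1=x$ and all $p_i>0$, under which $\Phi$ has a mean $z\in S_0$. Thus,
$$z-\Phi(x)=\sum_{i\geq2}\frac{p_i}{p_1}\big(\Phi(x_i)-z\big)\in K\,.$$
Adding $\Phi(x')-z$ shows that $\Phi(x')-\Phi(x)\in K$ for all $x,x'\in\X_0$. These differences form a symmetric set that spans $L$, so $K=L$. Finitely many points of $S_0$ suffice to write a basis of $L$ and its negatives as elements of $K$. Adding these points to any countable dense subset of $S_0$ proves (ii).

Now let $x\in\X$ satisfy $\Phi(x)\in A$, and pick $z\in S_0$. Since $z-\Phi(x)\in L=K$, there is a relation $\Phi(x)-z+\sum_ia_i(\Phi(x_i)-z_i)=0$ with $a_i>0$ and $z_i\in S_0$. Dividing by $1+\sum_ia_i$ puts it in the form \eqref{eq:balance}, so some law in $\Hh$ has an atom at $x$. Hence $\X_0=\Phi^{-1}(A)$, which is Borel. By the first paragraph, $B=\X\setminus\X_0$ cannot have positive probability under any $P\in\Hh$.
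\end{proof}

Let $\sigma(\lambda)=\sup_{z\in S_0}\lambda\cdot z$, with $\sup\emptyset=-\infty$, and
$$\Lambda=\{\lambda\in\R^m\,:\,1+\lambda\cdot\Phi(x)\geq\sigma(\lambda)\text{ for all }x\in\X_0\}\,.$$
For $\lambda\in\Lambda$, define $e_\lambda(x)=1+\lambda\cdot\Phi(x)-\sigma(\lambda)$ on $\X_0$, and $e_\lambda(x)=\infty$ elsewhere. By Lemma~\ref{lem:domain}(i), each $e_\lambda$ is an e-variable. By density, the supremum defining $\sigma$ may be taken over $Z$. In particular, $(\lambda,x)\mapsto e_\lambda(x)$ is Borel.

We next construct dominating linear functions that depend measurably on a parameter, which will later be the history. Recall that a subset of a standard Borel space $\U$ is \emph{analytic} if it is the projection of a Borel subset of $\U\times\C$, for some standard Borel space $\C$. \emph{Lusin's separation theorem} states that, for any two disjoint analytic subsets of $\U$, some Borel set contains the first and is disjoint from the second \citep[Theorem~14.7]{kechris1995}.

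\begin{lemma}\label{lem:sandwich}
Let $\U$, $\C_+$ and $\C_-$ be standard Borel spaces, with $\C_\pm\neq\emptyset$. Let $g_\pm:\U\times\C_\pm\to\R$ be Borel maps such that $g_+(h,c)+g_-(h,c')\leq0$ for all $h,c,c'$. Then there is a Borel map $\beta:\U\to\R$ such that $g_+(h,c)\leq\beta(h)\leq-g_-(h,c')$ for all $h,c,c'$.
\end{lemma}
\begin{proof}
For each rational $q$, the analytic sets
$$\{h\,:\,g_+(h,c)>q\text{ for some }c\}\quad\text{and}\quad\{h\,:\,g_-(h,c')>-q\text{ for some }c'\}$$
are disjoint. Choose a Borel set $B_q$ that contains the first and misses the second. The map $\beta(h)=\sup\{q:h\in B_q\}$ is Borel, as $\{\beta>r\}=\bigcup_{q>r}B_q$. If $q<g_+(h,c)$, then $h\in B_q$. If $h\in B_q$, then $q\leq-g_-(h,c')$. This gives the two inequalities, and they show that $\beta$ is finite.
\end{proof}

Let $\B$ be a standard Borel space. A \emph{list} over $\B$ is a finite, possibly empty, sequence $\ell=(a_i,b_i)_i$ with weights $a_i>0$ and points $b_i\in\B$. The lists form a standard Borel space, namely the disjoint union of the spaces $((0,\infty)\times\B)^n$ for $n\geq0$. We extend maps $\phi$ on $\B$ and $f$ on $\U\times\B$ to lists by
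$$\phi(\ell)=\sum_ia_i\phi(b_i)\,,\qquad f(h,\ell)=\sum_ia_if(h,b_i)\,.$$
These extensions are additive under concatenation and positively homogeneous in the weights. They are Borel if $\phi$ and $f$ are.

\begin{proposition}\label{prop:hb}
Let $\U$ and $\B$ be standard Borel spaces and $L$ a linear subspace of $\R^m$. Let $\phi:\B\to L$ and $f:\U\times\B\to(-\infty,\infty]$ be Borel. Assume that $\cone\phi(\B)=L$, and that $f(h,\ell)\leq0$ for every $h\in\U$ and every list with $\phi(\ell)=0$. Then there is a Borel map $\theta:\U\to L$ such that
$$f(h,b)\leq\theta(h)\cdot\phi(b)\qquad\text{for all }h\in\U\,,\;b\in\B\,.$$
\end{proposition}
\begin{proof}
Every vector of $L$ equals $\phi(\ell)$ for some list $\ell$. So each list can be prolonged to one on which $\phi$ vanishes, and the assumption forces $f$ to be finite.

Fix an orthonormal basis $v_1,\dots,v_k$ of $L$, and let $L_j$ be the span of $v_1,\dots,v_j$. We construct Borel maps $\theta_j:\U\to L_j$ such that
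\begin{equation}\label{eq:partial}
f(h,\ell)\leq\theta_j(h)\cdot\phi(\ell)\qquad\text{whenever }\phi(\ell)\in L_j\,.
\end{equation}
By assumption, $\theta_0=0$ works. Given $\theta_{j-1}$, set
$$g(h,\ell)=f(h,\ell)-\theta_{j-1}(h)\cdot\phi(\ell)\,,\qquad\C_\pm=\{\ell\,:\,\phi(\ell)\in L_{j-1}\pm v_j\}\,.$$
The sets $\C_\pm$ are Borel and non-empty. If $\ell\in\C_+$ and $\ell'\in\C_-$, then $\phi(\ell\ell')\in L_{j-1}$, and so $g(h,\ell)+g(h,\ell')=g(h,\ell\ell')\leq0$. Lemma~\ref{lem:sandwich} gives a Borel map $\beta:\U\to\R$ with $g(h,\ell)\leq\pm\beta(h)$ for $\ell\in\C_\pm$. Put $\theta_j=\theta_{j-1}+\beta v_j$.

Then \eqref{eq:partial} holds on $\C_\pm$, where $v_j\cdot\phi(\ell)=\pm1$. It also holds when $\phi(\ell)\in L_{j-1}$, as there $v_j\cdot\phi(\ell)=0$. Any other list with $\phi(\ell)\in L_j$ falls in $\C_+\cup\C_-$ after its weights are rescaled. This completes the induction. To conclude, take $\theta=\theta_k$ and apply \eqref{eq:partial} to the one-term list $(1,b)$.
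\end{proof}

\section{E-process characterisation}
A \emph{strategy} is a sequence $\lambda^\infty=(\lambda_t)_{t\geq1}$ of Borel maps $\lambda_t:\X_0^{t-1}\to\Lambda$. Its \emph{wealth} is the non-negative process $W$ given by $W_0=1$ and
$$W_t(x^t)=\begin{cases}\prod_{s=1}^te_{\lambda_s(x^{s-1})}(x_s)&\text{if }x^t\in\X_0^t\,;\\\infty&\text{otherwise.}\end{cases}$$
These processes are exactly the predictable products of \citet{clerico2026sequential}, where $\X_0$, $\sigma$ and $\Lambda$ carry the subscript $\Phi,S$. Note that $W_t$ is finite on $\X_0^t$.

\begin{lemma}\label{lem:valid}
The wealth of every strategy is an e-process.
\end{lemma}
\begin{proof}
Let $Q\in\Hh^\infty$. For each $t$, the regular conditional law of $X_t$ given $X^{t-1}$ almost surely belongs to $\Hh$. By Lemma~\ref{lem:domain}(i), the path almost surely stays in $\X_0$. Since each $e_\lambda$ is an e-variable, $\E_Q[e_{\lambda_t(X^{t-1})}(X_t)\mid X^{t-1}]\leq1$. Hence $W$ is a non-negative $Q$-supermartingale started at one, and optional stopping applies.
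\end{proof}

\begin{theorem}[\citealp{clerico2026sequential}]\label{thm:main}
A non-negative process $E$ is an e-process if and only if there is a strategy whose wealth satisfies $E_t(x^t)\leq W_t(x^t)$ for all $t\geq0$ and all $x^t\in\X^t$.
\end{theorem}

Before the proof, we describe the finite trees on which we evaluate $E$. Assume $\Hh\neq\emptyset$, and fix $Z$ as in Lemma~\ref{lem:domain}. A \emph{plan} is a finite rooted ordered tree whose edges have labels $(a,x,z)\in(0,\infty)\times\X_0\times Z$, such that at each node other than a leaf the labels of the outgoing edges satisfy \eqref{eq:balance}. In other words, a plan is either the one-node tree $\halt$, or a list
$$\pi=\big(a_i,(x_i,z_i,\pi_i)\big)_i$$
that satisfies \eqref{eq:balance} and in which the $\pi_i$ are plans of smaller height. The points $x_i$ need not be distinct. Given a non-negative process $E$, define the \emph{payoff} of a plan after a history $h$ by
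$$R(h,\halt)=E(h)\,,\qquad R(h,\pi)=\sum_ia_iR(hx_i,\pi_i)\,.$$

There are countably many tree shapes. The plans of one shape form a Borel subset of a finite power of $(0,\infty)\times\X_0\times Z$, so the set $\Pi$ of all plans is a standard Borel space. For a fixed shape, $R(h,\pi)$ is a finite sum over the leaves, and each term is a product of weights times a value of $E$. Hence $R$ is Borel on $\X_0^t\times\Pi$ for every $t$.

\begin{lemma}\label{lem:plans}
For every history $h$ and plan $\pi$, there are $Q\in\Hh^\infty$ and a bounded stopping time $\tau$ such that $R(h,\pi)\leq\E_Q[E(hX^\tau)]$.
\end{lemma}
\begin{proof}
We use induction on the height of $\pi$. For $\pi=\halt$, take $\tau=0$ and let $Q$ be the i.i.d.\ law with any marginal in $\Hh$. Otherwise, $P=\sum_ia_i\delta_{x_i}$ belongs to $\Hh$ by \eqref{eq:balance}. For each atom $x$ of $P$, choose among the indices $i$ with $x_i=x$ one that maximises $R(hx,\pi_i)$. Let $(Q_x,\tau_x)$ be given by the induction hypothesis for $hx$ and that $\pi_i$.

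Let $Q$ draw $X_1$ from $P$ and then $(X_2,X_3,\dots)$ from $Q_{X_1}$. As $P\in\Hh$ has finitely many atoms and each $Q_x$ is in $\Hh^\infty$, we have $Q\in\Hh^\infty$. Let $\tau=1+\tau_{X_1}(X_2,X_3,\dots)$ if $X_1$ is an atom of $P$, and $\tau=1$ otherwise. This is a bounded stopping time, and
$$\E_Q[E(hX^\tau)]=\sum_xP(\{x\})\,\E_{Q_x}[E(hxX^{\tau_x})]\geq\sum_ia_iR(hx_i,\pi_i)=R(h,\pi)\,,$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' direction follows from Lemma~\ref{lem:valid}. For the converse, let $E$ be an e-process. If $\Hh=\emptyset$, then $\X_0=\emptyset$, and the zero strategy has $W_0=1$ and $W_t=\infty$ for $t\geq1$, which suffices. So assume $\Hh\neq\emptyset$. We choose $\lambda_1,\lambda_2,\dots$ in turn, in such a way that for every $t\geq0$
\begin{equation}\label{eq:cover}
R(h,\pi)\leq W_t(h)\qquad\text{for all }h\in\X_0^t\,,\;\pi\in\Pi\,.
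\end{equation}
This proves the theorem: taking $\pi=\halt$ gives $E_t\leq W_t$ on $\X_0^t$, and $W_t$ is infinite elsewhere.

For $t=0$, \eqref{eq:cover} follows from Lemma~\ref{lem:plans} with $h=\emptyset$, because $E$ is an e-process. Suppose that $\lambda_1,\dots,\lambda_t$ have been chosen and that \eqref{eq:cover} holds at time $t$. We apply Proposition~\ref{prop:hb} with $\U=\X_0^t$, $\B=\X_0\times Z\times\Pi$, and the Borel maps
$$\phi(x,z,\pi)=\Phi(x)-z\,,\qquad f\big(h,(x,z,\pi)\big)=R(hx,\pi)-W_t(h)\,.$$
Lemma~\ref{lem:domain}(ii) gives $\cone\phi(\B)=L$. Let $\ell$ be a non-empty list with $\phi(\ell)=0$, rescaled to have total weight one. Then $\ell$ is itself a plan, and $f(h,\ell)=R(h,\ell)-W_t(h)\leq0$ by \eqref{eq:cover}. The proposition therefore yields a Borel map $\theta:\X_0^t\to L$ such that
\begin{equation}\label{eq:hedge}
0\leq R(hx,\pi)\leq W_t(h)+\theta(h)\cdot\big(\Phi(x)-z\big)
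\end{equation}
for all $h\in\X_0^t$, $x\in\X_0$, $z\in Z$ and $\pi\in\Pi$. Define the Borel map $\lambda_{t+1}$ to be $\theta/W_t$ where $W_t>0$, and zero where $W_t=0$.

If $W_t(h)>0$, we write $\lambda=\lambda_{t+1}(h)$ and take the infimum over $z\in Z$ in \eqref{eq:hedge}, to get
$$0\leq R(hx,\pi)\leq W_t(h)\big(1+\lambda\cdot\Phi(x)-\sigma(\lambda)\big)\qquad\text{for all }x\in\X_0\,,\;\pi\in\Pi\,.$$
Thus $\lambda\in\Lambda$, and the right-hand side is $W_{t+1}(hx)$. If $W_t(h)=0$, then $\lambda_{t+1}(h)=0\in\Lambda$. In this case \eqref{eq:hedge} shows that $\theta(h)\cdot v\geq0$ for all $v\in\cone\phi(\B)=L$. Taking $v=-\theta(h)$ gives $\theta(h)=0$, so $R(hx,\pi)=0=W_{t+1}(hx)$. Hence \eqref{eq:cover} holds at time $t+1$.
\end{proof}

\paragraph{Comments on the use of Lusin's theorem.} Analytic sets enter the proof only through Lemma~\ref{lem:sandwich}. This ingredient is inherent in the statement. Appendix~\ref{app:lusin} shows that Theorem~\ref{thm:main}, applied to two fair coin tosses with side information, gives back Lusin's separation theorem in a few lines.

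\section{Discussion}
The proof uses the e-process property only once, at $t=0$, and only for the laws built in Lemma~\ref{lem:plans}. By the first paragraph of the proof of Lemma~\ref{lem:domain}, the marginal in its base case can be taken finitely supported. It follows that a non-negative process with $E_0\leq1$ is an e-process as soon as it is valid under the null laws for which every $X^t$ takes finitely many values. A reduction of this kind, with an explicit bound on the branching, is a step in the proof of \citet{clerico2026sequential}. Here it is a consequence of the argument.

The induction in Proposition~\ref{prop:hb} never revises a coordinate once it is chosen. The same proof therefore works when $L$ is the space of real sequences with finitely many non-zero terms, with $\theta$ taking values in $\R^{\mathbb N}$. \citet{clerico2026borel} asks whether Borel selection is possible in countable algebraic dimension, and this gives a positive answer for linear bounds on Borel functions when $\cone\phi(\B)=L$. It does not extend Theorem~\ref{thm:main} to general infinite families of constraints, where $\Phi(x)$ may have infinitely many non-zero coordinates. We leave that question open.

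\appendix
\section{A tool from convex analysis}\label{app:convex}
The following fact is classical. We recall its usual proof, which is also given by \citet{clerico2026sequential}.

\begin{lemma}\label{lem:hull}
If $Y:\Omega\to\R^m$ is an integrable random vector, then $\E[Y]\in\conv Y(\Omega)$.
\end{lemma}
\begin{proof}
We may assume $\E[Y]=0$. We use induction on $m$, the case $m=0$ being trivial. Suppose $0\notin\conv Y(\Omega)$. A point outside a non-empty convex subset of $\R^m$ can be weakly separated from it by a hyperplane \citep[Theorem~11.3]{rockafellar1970}, so there is $v\neq0$ with $v\cdot Y\geq0$ on $\Omega$. As $\E[v\cdot Y]=0$, the event $\Omega'=\{v\cdot Y=0\}$ has probability one. On $\Omega'$, the vector $Y$ takes values in a space of dimension $m-1$. By induction, $0\in\conv Y(\Omega')$, a contradiction.
\end{proof}

\section{Recovering Lusin's separation theorem}\label{app:lusin}
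This appendix is not needed for the proof of Theorem~\ref{thm:main}. Let $A_1$ and $A_{-1}$ be disjoint analytic subsets of a non-empty standard Borel space $\U$. Write them as the projections of Borel sets $D_1,D_{-1}\subseteq\U\times\C$, with $\C$ standard Borel and non-empty. Take
$$\X=\U\times\C\times\{-1,1\}\,,\qquad\Phi(u,c,s)=s\,,\qquad S=\{0\}\,.$$
Then $\X_0=\X$, $\Lambda=[-1,1]$, and $e_\lambda(u,c,s)=1+\lambda s$. Writing $x_t=(u_t,c_t,s_t)$, set $E_0=E_1=1$ and
$$E_t(x^t)=2\cdot\one\{(u_1,c_2)\in D_{s_2}\}\qquad\text{for }t\geq2\,.$$
Under the null, $s_2$ is uniform given $X_1$. Since $A_1$ and $A_{-1}$ are disjoint, for each $u_1$ at most one value of $s_2$ allows $E_2\neq0$. So $E$ is a supermartingale under every null law, and Theorem~\ref{thm:main} provides a dominating strategy.

Domination at time one forces $\lambda_1=0$. Domination at time two then forces $\lambda_2(u,c,s)=1$ for $u\in A_1$, and $\lambda_2(u,c,s)=-1$ for $u\in A_{-1}$. For any fixed $c$, the Borel set $\{u:\lambda_2(u,c,1)=1\}$ contains $A_1$ and is disjoint from $A_{-1}$.

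\end{document}
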